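\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\def\ZZ{\mathbb Z}\def\NN{\mathbb N}\def\QQ{\mathbb Q}\def\RR{\mathbb R}\def\PP{\mathbb P}
\def\kk{\Bbbk}\def\cO{\mathcal O}\def\cE{\mathcal E}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\St}{St}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Non-level semi-standard graded CM domains]{Non-level semi-standard graded Cohen--Macaulay domains with $h$-vector $(h_0,h_1,\ldots,h_s)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

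\begin{abstract}
Let $A$ be a $d$-dimensional Cohen--Macaulay semi-standard graded domain over an algebraically closed field $\kk$, with $h$-vector $(h_0,\ldots,h_s)$. Higashitani and Yanagawa proved that $h_1+1$ divides $h_2$ if $s=2$, $\operatorname{char}\kk=0$ and $A$ is not level. We show, for every $s\ge2$ and in every characteristic, that one minimal generator of the canonical module in degree $d-1$ forces $h_1+1$ to divide $h_2,\ldots,h_s$, and forces $A$ to have type $\deg A-1$. We also find the form which the divisibility takes over an arbitrary field. When $A$ is birational over $\kk[A_1]$, we obtain the optimal bound for the number of generators in each degree, and we list the $h$-vectors of the non-level rings for all $s$. For $s=3$ we list them without the birationality assumption.
\end{abstract}

\maketitle

\section{Introduction}
Let $A=\bigoplus_{i\in\NN}A_i$ be a commutative noetherian graded ring of dimension $d\ge1$ such that $A_0=\kk$ is a field, and put $B=\kk[A_1]$. One calls $A$ {\it standard graded} if $A=B$, and {\it semi-standard graded} if $A$ is a finite $B$-module. Ehrhart rings of lattice polytopes belong to the second class. The {\it $h$-vector} $(h_0,\ldots,h_s)$ of a semi-standard graded ring is defined by
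$$\sum_{i\in\NN}(\dim_\kk A_i)t^i=\frac{h_0+h_1t+\cdots+h_st^s}{(1-t)^d},\qquad h_s\ne0,$$
and $\deg A=h_0+\cdots+h_s$.

Suppose that $A$ is Cohen--Macaulay and $s\ge1$. The minimal generators of the canonical module $\omega_A$ lie in degrees $d-s,\ldots,d-1$. We count them by
$$\sigma_j=\sigma_j(A):=\dim_\kk(\omega_A\otimes_A\kk)_{d-j}\qquad(1\le j\le s).$$
Then $\sigma_j\le h_j$ and $\sigma_s=h_s$, and the Cohen--Macaulay type of $A$ is $r(A)=\sigma_1+\cdots+\sigma_s\le\deg A-1$.

\begin{dfn}
The ring $A$ is {\it level} if $\sigma_1=\cdots=\sigma_{s-1}=0$.
\end{dfn}

Our starting point is the following result.

\begin{theorem}[{Higashitani--Yanagawa \cite[Theorem 3.5, Proposition 3.6]{HY}}]\label{HYthm}
Let $\kk$ be algebraically closed of characteristic $0$, and let $A$ be Cohen--Macaulay and semi-standard graded with $s=2$. If $B$ is a domain and $A$ is not level, then $h_1+1$ divides $h_2$ and $r(A)=\deg A-1$.
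\end{theorem}

The same paper realizes every vector $(1,h,(h+1)q)$ with $h,q>0$ by a non-level Ehrhart ring. Katth\"an and Yanagawa \cite{KY} later showed that a lattice polytope of degree $2$ is non-level exactly when it has degree $1$ in the lattice spanned by its lattice points.

For $s=2$, being non-level means $\sigma_1>0$. Our first result removes the hypotheses on both $s$ and $\kk$ from Theorem~\ref{HYthm}.

\begin{theorem}[see Theorems~\ref{divide} and \ref{rigid}]\label{mainA}
Let $A$ be Cohen--Macaulay and semi-standard graded with $s\ge2$, and assume that $B$ is a domain.
\begin{enumerate}
\item Over any field, $\sigma_1+1$ divides each of $h_1+1,h_2,\ldots,h_s$.
\item If $\kk$ is algebraically closed (of any characteristic) and $\sigma_1>0$, then $\sigma_j=h_j$ for all $1\le j\le s$. In particular, $h_1+1$ divides $h_2,\ldots,h_s$, and $r(A)=\deg A-1$.
\end{enumerate}
\end{theorem}

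Part (1) is best possible already for $\kk=\QQ$ and $s=2$ (Example~\ref{overQ}). A converse of (2), with Ehrhart rings as examples for every $s$, is given in Theorem~\ref{converse}.

For $s\ge3$, a ring can be non-level although $\sigma_1=0$, so we turn to the other $\sigma_j$. Following Hofscheier, Katth\"an and Nill \cite{HKN}, a semi-standard graded domain $A$ is {\it virtually standard} if $A$ and $B$ have the same field of fractions. Standard graded domains and Ehrhart rings of spanning polytopes are examples. For $1\le j<s$, put
\begin{equation}\label{cj}
c_j:=\min_{1\le i\le s-j}\big\{(h_j+h_{j+1}+\cdots+h_{j+i-1})-(h_1+h_2+\cdots+h_i)\big\}.
\end{equation}

\begin{theorem}[see Propositions~\ref{vsbound} and \ref{vsexist}]\label{mainB}
Let $\kk$ be algebraically closed, and let $h=(1,h_1,\ldots,h_s)\in\NN^{s+1}$ with $s\ge1$ and $h_s>0$.
\begin{enumerate}
\item Every Cohen--Macaulay virtually standard domain with $h$-vector $h$ satisfies $h_1>0$ and $\sigma_j\le c_j$ for all $1\le j<s$.
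\item If $h_1>0$ and all $c_j\ge0$, there is such a domain with $\sigma_j=c_j$ for all $1\le j<s$ simultaneously.
\end{enumerate}
Hence $h$ is the $h$-vector of a non-level Cohen--Macaulay virtually standard domain if and only if $h_1>0$, all $c_j$ are non-negative, and some $c_j$ is positive.
\end{theorem}

In characteristic $0$, the inequalities $c_j\ge0$ are due to Stanley \cite{St} for standard graded domains and to \cite{HKN} for virtually standard ones. For standard graded domains in characteristic $0$, Higashitani \cite[proof of Theorem 4.2]{Hi}, building on Yanagawa \cite{Y}, proved $\sigma_j\le h_j-h_1$. This is the term $i=1$ of \eqref{cj}, and the other terms do matter. For instance, if $s=4$ and $h_3=h_1$, then Theorem~\ref{mainB} shows that $A$ is level however large $h_2$ is.

In the first case beyond Theorem~\ref{HYthm}, we give the answer for all domains.

\begin{theorem}[see \S5]\label{mainC}
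Let $\kk$ be algebraically closed, let $h=(1,h_1,h_2,h_3)\in\NN^4$ with $h_3>0$, and put $n=1+h_1+h_2+h_3$.
\begin{enumerate}
\item There is a Cohen--Macaulay semi-standard graded domain with $h$-vector $h$ if and only if $h_2\ge h_1$ or $n$ has a divisor $\delta$ with $h_1+1\le\delta\le h_1+h_2+1$.
\item There is a non-level one if and only if one of the following holds:
\begin{enumerate}
\item $h_2>h_1$;
\item $n$ has a divisor $\delta$ with $h_1+1<\delta\le h_1+h_2+1$;
\item $h_1>0$, $h_2=0$, and $h_1+1$ divides $h_3$.
\end{enumerate}
\end{enumerate}
\end{theorem}

For $s\ge4$ and domains which are not virtually standard, we prove a bound for every $\sigma_j$ (Proposition~\ref{general}), but we do not obtain a complete list; see Remark~\ref{last}.

The proofs run as follows. Cutting a domain $A$ by $d-1$ generic linear forms gives a finite field extension with a multiplicative filtration, from which all the $\sigma_j$ can be read. The generators in degree $d-1$ correspond to a subfield, and this explains the divisibility. The other generators are controlled by the analogue of Kneser's addition theorem for fields \cite{HLX,BSZ}. The use of this theorem on such filtrations comes from Vemulapalli's work on scrollar invariants of curves \cite{Ve} (see also \cite{VV}); here we apply it to the socle. For the second half of Theorem~\ref{mainA}, we reduce to a module over a rational normal curve, as in \cite{HY}, and then study its multiplication.

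\section{Preliminaries}
We refer to \cite{BH} for the basic theory. In Sections 2--4, $A$ is a Cohen--Macaulay semi-standard graded ring with $s\ge1$ such that $B=\kk[A_1]$ is a domain. Since $A$ is a maximal Cohen--Macaulay $B$-module, it is torsion-free over $B$. We write
$$n=\deg A,\qquad \delta=\deg B,\qquad H_i=h_0+\cdots+h_i,$$
with $H_i=n$ for $i\ge s$.

Extension of the base field changes neither the $h_j$ nor the $\sigma_j$. If $\bar A$ is the quotient of $A$ by a linear system of parameters, then $(\omega_A\otimes_A\bar A)(d)$ is the graded $\kk$-dual of $\bar A$. Therefore
\begin{equation}\label{socle}
h_j=\dim_\kk\bar A_j,\qquad \sigma_j=\dim_\kk\Soc(\bar A)_j.
\end{equation}
In particular, $r(A)=n-1$ if and only if $(\bar A_+)^2=0$.

Fix a basis $x_1,\ldots,x_m$ of $A_1$. Take indeterminates $u=(u_{ab})$ with $1\le a\le d-1$ and $1\le b\le m$, and set
$$F=\kk(u),\qquad\theta_a=\sum_bu_{ab}x_b,\qquad K=(A\otimes_\kk F)/(\theta_1,\ldots,\theta_{d-1},x_1-1).$$
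Let $V_i\subset K$ be the image of $A_i\otimes_\kk F$, and let $L=F[V_1]$. Dimensions of subspaces of $K$ are taken over $F$ unless stated otherwise. For subspaces $U$ and $V$, we denote by $UV$ the span of all products.

\begin{lem}\label{filtration}
\begin{enumerate}
\item We have $F=V_0\subset V_1\subset\cdots\subset V_s=K$, $V_iV_j\subset V_{i+j}$ and $\dim V_i=H_i$. The graded ring $\bigoplus_iV_i/V_{i-1}$ is the quotient of $A\otimes_\kk F$ by a linear system of parameters.
\item For $1\le j\le s$, the space
$$W_j:=\{x\in V_j\mid xV_i\subset V_{i+j-1}\text{ for all }i\ge1\}$$
has dimension $H_{j-1}+\sigma_j$.
\item $L$ is a field, $[L:F]=\delta$ and $\dim_LK=\rank_BA$. In particular, $\delta\ge H_1$ and $\delta$ divides $n$. If $A$ is a domain, then $K$ is a field; if it is moreover virtually standard, then $K=L$.
\end{enumerate}
\end{lem}

\begin{proof}
The ring $A/x_1A$ is semi-standard graded of dimension $d-1$, so $d-1$ generic linear forms are a system of parameters for it. Thus $\theta_1,\ldots,\theta_{d-1},x_1$ is a regular sequence on $A\otimes_\kk F$. It follows that $R=(A\otimes_\kk F)/(\theta_1,\ldots,\theta_{d-1})$ is a free $F[x_1]$-module with $h_i$ basis elements of degree $i$. The basis elements of degree at most $i$ give a basis of $V_i$, and $R/x_1R\cong\bigoplus_iV_i/V_{i-1}$. This proves (1). The degree $j$ part of the socle of this ring is $W_j/V_{j-1}$, so (2) follows from \eqref{socle}.

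For (3), put $A^\circ=A/(x_1-1)\cong(A_{x_1})_0$ and $B^\circ=(B_{x_1})_0\subset A^\circ$. In $A^\circ[u]$, the equation $\theta_a=0$ eliminates $u_{a1}$. Writing $u'=(u_{ab})_{b\ge2}$, we get
$$K=A^\circ[u']\otimes_{\kk[u]}F\ \supset\ B^\circ[u']\otimes_{\kk[u]}F=L.$$
So $L$ is a non-zero localization of the domain $B^\circ[u']$. Being finite-dimensional over $F$, it is the field of fractions of $B^\circ[u']$. Hence $\dim_LK=\rank_{B^\circ}A^\circ=\rank_BA$. Since $n=\delta\cdot\rank_BA$, we obtain $[L:F]=\delta$. If $A$ is a domain, then $K$ is a finite-dimensional domain over $F$, and so a field.
\end{proof}

The next lemma is the classical double transitivity of the monodromy of a linear section (see \cite{Ha}, and \cite{Ra} for positive characteristic). It will replace the uniform position theorem, which can fail in positive characteristic. We include a proof in the form we need.

\begin{lem}\label{primitive}
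If $\kk$ is algebraically closed, then $L/F$ is separable and there is no field strictly between $F$ and $L$.
\end{lem}

\begin{proof}
If $d=1$, then $B^\circ=\kk$ and $L=F$. Let $d\ge2$, and consider the $(d-1)$-dimensional variety $Y=\Spec B^\circ$ with coordinates $y_b=x_b/x_1$ $(b\ge2)$. We have $L=\kk(Y)(u')$ and $u_{a1}=-\sum_{b\ge2}u_{ab}y_b$. Thus $\Omega_{L/F}$ is the quotient of $\Omega_{\kk(Y)/\kk}\otimes L$ by the $d-1$ elements $\sum_{b\ge2}u_{ab}\,dy_b$. The space $\Omega_{\kk(Y)/\kk}$ has dimension $d-1$ and is spanned by the $dy_b$, and $u'$ is algebraically independent over $\kk(Y)$. Hence $\Omega_{L/F}=0$, and $L/F$ is separable.

Let $U=\Spec\kk[u]$, and let $I\subset Y\times U$ be defined by $\theta_1=\cdots=\theta_{d-1}=0$. The finite reduced scheme $\Spec(L\otimes_FL)$ is the generic fiber of $I\times_UI\to U$. Its part lying over the diagonal of $Y\times Y$ is the single point $\Spec L$. Two distinct points of $Y$ impose independent linear conditions on each row of $u$. So, over the complement of the diagonal, $I\times_UI$ is a vector bundle on an irreducible variety, and this part contributes at most one point to the generic fiber. Therefore $L\otimes_FL$ is a product of at most two fields. A field $M$ with $F\subsetneq M\subsetneq L$ would give two non-injective surjections $L\otimes_FL\to L\otimes_ML\to L$, which requires at least three factors.
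\end{proof}

\begin{theorem}[Hou--Leung--Xiang \cite{HLX}; see also \cite{BSZ}]\label{kneser}
Let $L/F$ be a finite separable field extension, and let $U,V\subset L$ be non-zero $F$-subspaces. Then
$$\dim UV\ge\dim U+\dim V-\dim\St(UV),$$
where $\St(UV)$ is the intermediate field $\{x\in L\mid xUV\subset UV\}$.
\end{theorem}

Combining this with Lemma~\ref{primitive}, we see that if $\kk$ is algebraically closed, then any non-zero subspaces $U,V$ of our field $L$ satisfy
\begin{equation}\label{CD}
UV=L\qquad\text{or}\qquad\dim UV\ge\dim U+\dim V-1.
\end{equation}

\section{$h_1+1$ divides $h_i$}

\begin{theorem}\label{divide}
Over any field, $\sigma_1+1$ divides $h_1+1$ and $h_i$ for all $i\ge2$. If $\kk$ is algebraically closed and $\sigma_1>0$, then $\sigma_1=h_1=\delta-1$.
\end{theorem}

\begin{proof}
We have $W_1=\{x\in V_1\mid xV_i\subset V_i\text{ for all }i\ge1\}$. If $x,y\in W_1$, then $xy\in xV_1\subset V_1$, and $xy$ preserves every $V_i$ with $i\ge1$. Thus $W_1$ is an $F$-subalgebra of the field $L$, so it is a field. Its degree over $F$ is $\sigma_1+1$ by Lemma~\ref{filtration}. Each $V_i$ with $i\ge1$ is a vector space over $W_1$. Hence $\sigma_1+1$ divides $H_1,H_2,\ldots,H_s$, which is the first assertion.

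If $\kk$ is algebraically closed and $\sigma_1>0$, then $W_1=L$ by Lemma~\ref{primitive}. Since $W_1\subset V_1\subset L$, the three spaces coincide.
\end{proof}

The criterion of \cite{KY} for Ehrhart rings now extends to all our rings.

\begin{cor}
Let $\kk$ be algebraically closed and $s=2$. Then $A$ is not level if and only if $\deg B=h_1+1\ge2$.
\end{cor}

\begin{proof}
Necessity is contained in Theorem~\ref{divide}. If $\delta=h_1+1$, then $V_1=L$ and $V_2=K$, so $W_1=L$ and $\sigma_1=h_1$.
\end{proof}

\begin{ex}\label{overQ}
Let $h_1\ge0$ and $h_2>0$, and let $q$ be any common divisor of $h_1+1$ and $h_2$. Put $n=1+h_1+h_2$, $p=(h_1+1)/q$, $\alpha=2^{1/n}$ and $M=\QQ(\alpha^{n/q})$. Then $[M:\QQ]=q$, and $\alpha$ has degree $n/q>p$ over $M$. With $V=M+M\alpha+\cdots+M\alpha^{p-1}$, the ring
$$A=\QQ\oplus Vt\oplus\QQ(\alpha)t^2\oplus\QQ(\alpha)t^3\oplus\cdots$$
is a one-dimensional semi-standard graded domain with $h$-vector $(1,h_1,h_2)$. If $x\in V$ has degree $c\ge1$ as a polynomial in $\alpha$ over $M$, then $\alpha^{p-c}\in V$ but $x\alpha^{p-c}\notin V$. Hence $W_1=M$ and $\sigma_1=q-1$.

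So over $\QQ$, a non-level Cohen--Macaulay semi-standard graded domain with $h$-vector $(1,h_1,h_2)$ exists if and only if $\gcd(h_1+1,h_2)>1$. The vector $(1,3,2)$ shows that Theorem~\ref{HYthm} fails over general fields.
\end{ex}

The following theorem cannot be seen in the filtration alone. Its proof uses a curve section.

\begin{theorem}\label{rigid}
If $\kk$ is algebraically closed and $\sigma_1>0$, then $r(A)=\deg A-1$. Equivalently, $\sigma_j=h_j$ for all $1\le j\le s$.
\end{theorem}

\begin{proof}
By Theorem~\ref{divide}, $\sigma_1=h_1$ and $\delta=h_1+1\ge2$. In particular $d\ge2$. As $h_1$ is the codimension of $B$, the domain $B$ has minimal degree. Such a domain is Cohen--Macaulay, and its quotient $B'$ by $d-2$ general linear forms is the coordinate ring of a rational normal curve of degree $\delta$; this holds in every characteristic (see \cite[\S4]{EG} and \cite{EH}). The quotient $A'$ of $A$ by the same forms is Cohen--Macaulay and has the same $h_j$ and $\sigma_j$ as $A$. It is a $2$-dimensional finite module over the $2$-dimensional domain $B'$, so $B'\to A'$ is injective, with image $\kk[A'_1]$. We may therefore assume that
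$$d=2,\qquad B=\bigoplus_{i\in\NN}T_{\delta i},\qquad\text{where }T=\kk[x,y].$$

Let $\cE$ be the sheaf of algebras on $\Proj B=\PP^1$ associated with $A$. It is locally free, since $A$ is torsion-free over $B$. As $A$ has depth $2$, we have $A_i=H^0(\PP^1,\cE\otimes\cO(\delta i))$ for all $i$. Since $A_0=\kk$, Grothendieck's splitting theorem gives
$$\cE=\cO\oplus\bigoplus_{\lambda}\cO(-e_\lambda),\qquad e_\lambda\ge1.$$
Put $\bar T=T/(x^\delta,y^\delta)$, so that $\bar T_p\ne0$ exactly for $0\le p\le2\delta-2$. The reduction $\bar A=A/(x^\delta,y^\delta)A$ decomposes as a $B$-module into
$$\bar A=\bar B\oplus\bigoplus_\lambda N^\lambda,\qquad\bar B_i=\bar T_{\delta i},\qquad N^\lambda_i=\bar T_{\delta i-e_\lambda}.$$
Here $\bar B$ lives in degrees $0$ and $1$, and $\bar B_1\cdot\bar A_+=0$ because $\sigma_1=h_1$.

The module $N^\lambda$ starts in degree $a_\lambda=\lceil e_\lambda/\delta\rceil\ge1$, with $N^\lambda_{a_\lambda}=\bar T_p$ for some $0\le p\le\delta-1$. We have $\bar T_{\delta+p}=\bar B_1\cdot N^\lambda_{a_\lambda}=0$, which forces $p=\delta-1$. Thus $N^\lambda$ is concentrated in degree $a_\lambda$, and
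$$e_\lambda=\delta(a_\lambda-1)+1.$$

It remains to show that $N^\lambda N^\mu=0$ for all $\lambda,\mu$. This product lies in degree $a_\lambda+a_\mu\ge2$, so it can only have components in those $N^\nu$ with $a_\nu=a_\lambda+a_\mu$. Such a component is induced by the component $\cO(-e_\lambda)\otimes\cO(-e_\mu)\to\cO(-e_\nu)$ of the multiplication of $\cE$. This map is zero, because
$$e_\lambda+e_\mu-e_\nu=1-\delta<0.$$
Hence $(\bar A_+)^2=0$, and \eqref{socle} finishes the proof.
\end{proof}

\section{Generators in the other degrees}
In this section $\kk$ is algebraically closed. Note that \eqref{cj} can be written as
\begin{equation}\label{cjH}
c_j=\min_{1\le i\le s-j}\{H_{i+j-1}-H_{j-1}-H_i+1\}.
\end{equation}

\begin{prop}\label{vsbound}
If $A$ is a virtually standard domain, then $h_1>0$ and $\sigma_j\le c_j$ for all $1\le j<s$.
\end{prop}

\begin{proof}
We have $K=L=F[V_1]$ and $n>1$, so $h_1>0$. For $1\le i\le s-j$, we have $W_jV_i\subset V_{i+j-1}\ne L$. By \eqref{CD} and Lemma~\ref{filtration},
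$$H_{i+j-1}\ge\dim W_jV_i\ge(H_{j-1}+\sigma_j)+H_i-1.\qedhere$$
\end{proof}

Without the virtually standard assumption, we can still control multiplication by $V_1$.

\begin{lem}\label{growth}
For every non-zero $F$-subspace $W\subset K$, either $V_1W=LW$ or $\dim V_1W\ge\dim W+h_1$.
\end{lem}

\begin{proof}
Choose $w_1,\ldots,w_p\in W$ which form an $L$-basis of $LW$. For an $F$-subspace $U\subset LW$ and $1\le a\le p$, let $U^{(a)}\subset L$ be the space of coefficients of $w_a$ in the elements of $U\cap(Lw_1+\cdots+Lw_a)$. Then $\dim U=\sum_a\dim U^{(a)}$. Moreover
$$1\in W^{(a)}\subset V_1W^{(a)}\subset(V_1W)^{(a)}.$$
If $V_1W^{(a)}=L$ for every $a$, then $V_1W=LW$ by counting dimensions. Otherwise \eqref{CD} gives $\dim V_1W^{(a)}\ge\dim W^{(a)}+h_1$ for some $a$, and summing over all $a$ gives the inequality.
\end{proof}

\begin{prop}\label{general}
Let $1\le j\le s$. Then either $\sigma_j\le h_j-h_1$, or some multiple of $\delta=\deg B$ lies in the interval $[H_{j-1}+\sigma_j,\,H_j]$. In other words,
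$$\sigma_j\le\max\big\{h_j-h_1,\ \delta\lfloor H_j/\delta\rfloor-H_{j-1}\big\}.$$
\end{prop}

\begin{proof}
Apply Lemma~\ref{growth} to $W_j$, and recall that $V_1W_j\subset V_j$. Either $H_j\ge H_{j-1}+\sigma_j+h_1$, or $W_j\subset LW_j\subset V_j$. In the second case, $\dim LW_j$ is the required multiple.
\end{proof}

\section{Affine semigroup rings and non-level examples}
We now construct rings attaining these bounds. Throughout this section, $u$ and $z$ are variables with $\deg u=1$ and $\deg z=0$.

\begin{dfn}
A function $e:\{0,1,\ldots,n-1\}\to\NN$ with $e^{-1}(0)=\{0\}$ is {\it admissible} if, for all $1\le a,b<n$,
\begin{align}
e(a+b)&\le e(a)+e(b)&&\text{if }a+b<n,\label{ad1}\\
e(a+b-n)&<e(a)+e(b)&&\text{if }a+b\ge n.\label{ad2}
\end{align}
An integer $1\le a<n$ is a {\it socle index} if \eqref{ad1} is strict for all $b\ge1$ with $a+b<n$.
\end{dfn}

Given such a function, put $v=uz^n$, $f_a=u^{e(a)}z^a$ and
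$$A(e)=\bigoplus_{a=0}^{n-1}\kk[u,v]f_a\subset\kk[u,z].$$

\begin{lem}\label{monomial}
If $e$ is admissible, then $A(e)$ is a $2$-dimensional Cohen--Macaulay semi-standard graded domain with $h_i=\#e^{-1}(i)$. Moreover, $\sigma_j$ is at least the number of socle indices $a$ with $e(a)=j$.
\end{lem}

\begin{proof}
For $a,b\ge1$ we have
$$f_af_b=\begin{cases}u^{e(a)+e(b)-e(a+b)}f_{a+b}&\text{if }a+b<n,\\ v\,u^{e(a)+e(b)-e(a+b-n)-1}f_{a+b-n}&\text{if }a+b\ge n.\end{cases}$$
So $A(e)$ is a subring of $\kk[u,z]$, and it is free over $\kk[u,v]$ with basis $f_0,\ldots,f_{n-1}$. If $a$ is a socle index, then $f_a$ lies in the socle of $A(e)/(u,v)$.
\end{proof}

\begin{prop}\label{vsexist}
Let $h=(1,h_1,\ldots,h_s)\in\NN^{s+1}$ satisfy $h_s>0$ and $c_j\ge0$ for all $1\le j<s$. Then there is an admissible $e$ such that $A(e)$ has $h$-vector $h$ and $\sigma_j\ge c_j$ for all $1\le j<s$. If $h_1>0$, this ring is virtually standard.
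\end{prop}

\begin{proof}
Let $n=H_s$, and define $e(a)=\min\{i\mid a<H_i\}$ for $0\le a<n$. This function is non-decreasing and takes the value $i$ exactly $h_i$ times. For $a+b\ge n$ we have $e(a+b-n)\le e(a)$ and $e(b)\ge1$, so \eqref{ad2} holds.

Next let $a+b<n$, $e(a)=j$ and $e(b)=i$. If $i+j\ge s$, then \eqref{ad1} is clear. Otherwise, $c_{j+1}\ge0$ and \eqref{cjH} give
$$a+b\le H_j+H_i-2<H_{i+j},$$
so $e(a+b)\le i+j$. Thus $e$ is admissible.

Now let $1\le j<s$ and $H_{j-1}\le a<H_{j-1}+c_j$. Since $c_j\le h_j$, we have $e(a)=j$. Take $b\ge1$ with $a+b<n$, and put $i=e(b)$. If $i>s-j$, then $e(a+b)\le s<i+j$. If $i\le s-j$, then
$$a+b\le(H_{j-1}+c_j-1)+(H_i-1)<H_{i+j-1}$$
by \eqref{cjH}, and again $e(a+b)<i+j$. So $a$ is a socle index, and $\sigma_j\ge c_j$.

Finally, if $h_1>0$, then $u$ and $f_1=uz$ lie in $A(e)_1$, and they generate the field $\kk(u,z)$.
\end{proof}

Propositions~\ref{vsbound} and \ref{vsexist} together prove Theorem~\ref{mainB}.

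\begin{rem}
Since $\deg B\ge h_1+1$ and $\deg B$ divides $\deg A$, a domain $A$ is automatically virtually standard when $\deg A$ has no proper divisor which is at least $h_1+1$. For such $h$-vectors, Theorem~\ref{mainB} applies to all Cohen--Macaulay semi-standard graded domains.

The values of $e$ are the scrollar invariants of the cover $\Proj A(e)\to\PP^1$. It was known that the scrollar invariants of possibly singular primitive covers, after scaling, are dense in the polytope defined by monotonicity and \eqref{ad1}; see \cite[\S1]{VV}. Our rings $A(e)$ need not be normal, so they say nothing about the conjecture on smooth covers stated there.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{mainC}]
{\it Necessity.} Let $A$ be a Cohen--Macaulay semi-standard graded domain with $h$-vector $h$, and let $\delta=\deg B$. Recall that $\delta$ divides $n$ and $\delta\ge H_1$. Suppose that $h_2\le h_1$ and $\sigma_2>h_2-h_1$. By Proposition~\ref{general}, a multiple of $\delta$ lies in $[H_1+\sigma_2,H_2]$. As $H_2<2H_1\le2\delta$, we conclude that
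$$H_1+\sigma_2\le\delta\le H_2.$$
This proves necessity in (1). It also shows that $\sigma_2>0$ implies (a) or (b). If $A$ is not level and $\sigma_2=0$, then $\sigma_1>0$. In this case Theorem~\ref{mainA} gives $h_1>0$, $h_2=\sigma_2=0$ and $(h_1+1)\mid h_3$, which is (c).

{\it Sufficiency.} For $s=3$ we have $c_1=0$ and $c_2=h_2-h_1$. So Proposition~\ref{vsexist} gives a domain if $h_2\ge h_1$, and a non-level one in case (a).

Now let $\delta$ be a divisor of $n$ with $H_1\le\delta\le H_2$, and put $l=n/\delta$. List the integers $0,\ldots,n-1$ by residue classes modulo $l$, each class in increasing order:
$$0,\,l,\ldots,(\delta-1)l,\quad1,\,l+1,\ldots,(\delta-1)l+1,\quad\ldots$$
Let $e$ take the value $0$ on the first term, $1$ on the next $h_1$ terms, $2$ on the next $h_2$ terms, and $3$ on the rest. Then $e$ is non-decreasing on each residue class. Since $H_1\le\delta\le H_2$, every $b$ with $e(b)=1$ is a multiple of $l$, and every multiple $b$ of $l$ has $e(b)\le2$.

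We check that $e$ is admissible. Condition \eqref{ad1} is trivial unless $e(a)=e(b)=1$; in that case $a+b$ is a multiple of $l$, so $e(a+b)\le2$. Condition \eqref{ad2} is trivial unless one of the two values, say $e(b)$, equals $1$. In that case $a+b-n$ is congruent to $a$ modulo $l$ and is smaller than $a$, so $e(a+b-n)\le e(a)$. Thus $A(e)$ is a domain with $h$-vector $h$, and (1) is proved.

On the first $\lfloor H_2/\delta\rfloor$ residue classes we have $e\le2$. Let $a$ lie in one of them, with $e(a)=2$, and let $a+b<n$. If $e(b)=1$, then $a+b$ lies in the class of $a$, so $e(a+b)\le2$. If $e(b)\ge2$, then $e(a)+e(b)\ge4$. Hence $a$ is a socle index, and
\begin{equation}\label{sharp3}
\sigma_2(A(e))\ge\delta\lfloor H_2/\delta\rfloor-H_1.
\end{equation}
In case (b), the right-hand side is positive. In case (c), take $\delta=H_1$ and $a=n-l$, so that $e(a)=1$. Every $b\ge1$ with $a+b<n$ is smaller than $l$, and so has $e(b)=3$. Thus $a$ is a socle index and $\sigma_1>0$.
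\end{proof}

By \eqref{sharp3} and Proposition~\ref{vsexist}, the bound of Proposition~\ref{general}, maximized over the divisors $\delta\ge H_1$ of $n$, is the exact maximum of $\sigma_2$ for each $h$-vector with $s=3$.

We next prove the converse of Theorem~\ref{mainA}(2).

\begin{theorem}\label{converse}
Let $\kk$ be an infinite field, and let $h\ge1$ and $s\ge2$.
\begin{enumerate}
\item If $(1,q_2,\ldots,q_s)$ is the $h$-vector of a Cohen--Macaulay semi-standard graded domain over $\kk$, then there is such a domain with $\sigma_1=h$ and $h$-vector
$$(1,\,h,\,(h+1)q_2,\ldots,(h+1)q_s).$$
For $s\le3$ this covers all $q_i\in\NN$ with $q_s>0$.
\item For every $q\ge1$, there is a lattice simplex of dimension $2s-1$ whose Ehrhart ring has $\sigma_1=h$ and $h$-polynomial $1+ht+(h+1)q\,t^s$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $A'$ be the given domain. Let $S'\subset A'$ be the subring generated by a linear system of parameters, and let $G\ni1$ be a homogeneous $S'$-basis of $A'$. In $A'[u,z]$, put
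$$v=uz^{h+1},\qquad S=S'[u,v],\qquad M=\bigoplus_{a=0}^hA'[u,v]z^a,\qquad A=S+uM.$$
Since $MM\subset M+z^{h+1}M$, we have $(uM)(uM)\subset u(uM)+v(uM)$. Hence $A$ is a subring. It is free over $S$, with basis consisting of $1$ and the elements $uz^ag$, where $0\le a\le h$, $g\in G$ and $(a,g)\ne(0,1)$. This gives the stated $h$-vector. The product of two basis elements other than $1$ lies in $(u,v)A$, so $\sigma_1=h$. The last sentence of (1) follows from Proposition~\ref{vsexist}, because $c_1$ is always $0$.

(2) Put $N=(h+1)(q+1)$ and
$$g=\Big(\frac1N,-\frac1N,\ \frac1{q+1},-\frac1{q+1},\ \ldots,\ \frac1{q+1},-\frac1{q+1}\Big)\in\RR^{2s}.$$
Let $A$ be the semigroup ring of $(\ZZ^{2s}+\ZZ g)\cap\RR_{\ge0}^{2s}$, graded by the sum of the coordinates. This is the Ehrhart ring of the convex hull of the unit vectors with respect to the lattice $\ZZ^{2s}+\ZZ g$. It is free over $\kk[X_1,\ldots,X_{2s}]$ with basis $X^{\{ag\}}$ for $0\le a<N$, where $\{\cdot\}$ denotes the coordinatewise fractional part. For $a\ne0$, this monomial has degree $1$ if $q+1$ divides $a$, and degree $s$ otherwise. This gives the $h$-polynomial. In a product of two basis monomials other than $1$, the exponents of $X_1$ and $X_2$ add up to $2$. So the product lies in $(X_1,X_2)A$, and $\sigma_1=h$.
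\end{proof}

For $s=2$, part (2) recovers the existence theorem \cite[Theorem 4.5]{HY}.

\begin{rem}
Up to the choice of the base field, the hypothesis in (1) is also necessary. Let $A$ be a Cohen--Macaulay semi-standard graded domain over an algebraically closed field, with $\sigma_1>0$ and $s\ge2$. By Theorems~\ref{divide} and \ref{rigid}, we have $V_1=L$ and $V_iV_j\subset V_{i+j-1}$ for $i,j\ge1$. Hence $\bigoplus_{i\in\NN}V_{i+1}t^i$ is a one-dimensional semi-standard graded domain over $L$, with $h$-vector
$$\Big(1,\frac{h_2}{h_1+1},\ldots,\frac{h_s}{h_1+1}\Big).$$
\end{rem}

\begin{rem}\label{last}
We have not determined the $h$-vectors of non-level domains with $s\ge4$ which are not virtually standard. For $d=2$, this is closely tied to the description of the scrollar invariants of imprimitive covers of $\PP^1$, which is open in general (see \cite{Ve,VV}). Moreover, restrictions appear which no argument with field filtrations alone can detect. Consider $h=(1,1,2,0,2)$.

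Over $\QQ$, this is the $h$-vector of the domain $\bigoplus_iV_it^i$, where $\alpha=2^{1/6}$ and
$$V_0=\QQ,\quad V_1=\QQ(\alpha^3),\quad V_2=V_3=V_1+V_1\alpha,\quad V_i=\QQ(\alpha)\ \ (i\ge4).$$
Over an algebraically closed field, however, no Cohen--Macaulay semi-standard graded domain has this $h$-vector. Indeed, $V_1V_2\subset V_3=V_2$ would make $V_2$ an $L$-vector space. Then $\delta$ divides both $4$ and $6$, so $\delta=2$ and $L=V_1$. Thus every $V_i$ with $i\ge1$ is an $L$-vector space, and $\sigma_1=1$. Theorem~\ref{rigid} now gives $V_2V_2\subset V_3=V_2$. So $V_2$ would be a subfield of degree $4$ in an extension of degree $6$, which is impossible.
\end{rem}

\end{document}
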